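# Broadening of bath-induced density profiles at arbitrary coupling: Rigorous bounds from closed-system dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local Lindblad bath builds up a magnetization profile in a spin chain, and this profile is commonly expected to broaden like the equilibrium correlation function of the isolated chain. Existing arguments combine a small coupling with an equilibration hypothesis, or they postulate Fick's law. Here, we prove relations that hold in linear response for every coupling strength, in the infinite chain and at arbitrarily long times. For translation-invariant chains, integrable or not, the injected magnetization grows linearly in time if and only if the closed system has a positive Drude weight. A dynamical exponent $z$ of the closed system confines that of the open system to $[2-1/z,\,2z-1]$. For the easy-axis spin-1/2 XXZ chain, we prove that the injected magnetization and the width of the profile grow as $t^{1/2}$, up to logarithms. At the isotropic point, we obtain the upper bound $t^{2/3+\epsilon}$ and the weaker lower bound $t^{1/2}$.

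## I. Introduction

Transport in quantum lattice models is mostly studied in two ways [1]. One either evaluates equilibrium correlation functions of the isolated system, or attaches Lindblad baths and follows the magnetization that they inject. The two calculations involve different time evolutions, so their agreement requires an explanation.

Heitmann *et al.* [2] addressed this question for a single local bath. Using typicality and assuming equilibration between quantum jumps, they expressed the profile at weak driving and small coupling as a superposition of closed-system correlation functions. Their data for the XXZ chain indicate diffusion at anisotropy $\Delta=1.5$ and superdiffusion at $\Delta=1$. The construction was later extended to two baths and to nonintegrable chains [3]. For steady states, Žnidarič derived the equality of the two diffusion constants under the assumption that Fick's law holds in the bulk [4].

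Agreement cannot be taken for granted, however. Kempa *et al.* found steady-state diffusion constants that depend strongly on the coupling [5], and even the exponents can differ in a quasiperiodic chain [6]. The exponents of the *closed* XXZ chain have recently been proved, see Takasan [7] and references therein. These results do not settle the open problem, because the bath breaks both integrability and the conservation law, and it acts for an unlimited time.

In this paper, we connect the two settings without an equilibration hypothesis and without a restriction on the coupling. We first bound the open-system response from both sides by closed-system correlation functions. We then prove the diffusive broadening observed in Ref. [2], in the whole easy-axis regime.

Our trial-operator method is modeled on the Dirichlet and Thomson principles for nonreversible Markov processes [8]. From Ref. [7], we take the use of unitary Lax operators with an auxiliary spin of logarithmic size. Products of conserved charges were introduced for lower bounds on closed-system diffusion in Ref. [9].

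## II. Setup

We consider a chain of cells $r$, each made of $d$ spins 1/2, and write $z_r$ for twice the magnetization of a cell. The Hamiltonian $H=\sum_r h_r$ is translation invariant, and $h_r$ acts on cells $r,r+1$ and commutes with $z_r+z_{r+1}$. Interactions of any finite range are covered by a suitable $d$. Our main example is the XXZ chain, where $d=1$ and

$$h_r=S^x_rS^x_{r+1}+S^y_rS^y_{r+1}+\Delta S^z_rS^z_{r+1}. \tag{1}$$

Each spin of cell $0$ is coupled to a bath by the Lindblad operators $S^\pm$ with rates $\gamma(1\pm\mu)$, and initially $\rho\propto1$. For $d=1$, this is the setting of Ref. [2].

We study the response $m_r(t)=\lim_{\mu\to0}\mathrm{tr}[\rho(t)z_r]/\mu$ on a ring, whose length is sent to infinity at fixed $t$. Its time average and the injected magnetization are

$$\bar m_r(t)=\frac1t\int_0^\infty e^{-\tau/t}\,m_r(\tau)\,d\tau,\qquad M(t)=\sum_r\bar m_r(t). \tag{2}$$

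The closed system enters through the infinite-temperature correlation function $C_r(\tau)=\langle z_r(\tau)z_0\rangle$. We use two widths $V,\Lambda$ and the Drude weight $D_{\rm w}$,

$$V(\tau)=\sum_r|r|\,C_r,\qquad \Lambda^2(\tau)=\sup_k\sum_r\frac{1-\cos kr}{1-\cos k}\,C_r,\qquad D_{\rm w}=\lim_{\tau\to\infty}\frac1{\tau^2}\sum_r r^2C_r. \tag{3}$$

If $C_r\ge0$, then $\Lambda^2$ is simply the second moment. Below, $c$ and $C$ are positive constants that may depend on $H$ and $\gamma$, but not on time.

Our first main result holds for every such chain and every $\gamma>0$:

$$c\,D_{\rm w}\le\liminf_{t\to\infty}\frac{M(t)}t\le\limsup_{t\to\infty}\frac{M(t)}t\le C\sqrt{D_{\rm w}}. \tag{4}$$

Moreover, for any $z\ge1$ and at long times,

$$\begin{aligned}V(\tau)\ge c\,\tau^{1/z}&\ \Longrightarrow\ M(t)\ge c\,t^{1/(2z-1)},\\ \Lambda(\tau)\le C\tau^{1/z}&\ \Longrightarrow\ M(t)\le C\,t^{z/(2z-1)}.\end{aligned} \tag{5}$$

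The growth exponent of $M$ never depends on $\gamma$, see Appendix B.

Our second main result concerns the XXZ chain. For every $\gamma>0$ and large $t$,

$$\begin{aligned}c\,t&\le M(t)\le C\,t, &&|\Delta|<1,\\ c\,t^{1/2}&\le M(t)\le C_\epsilon\,t^{2/3+\epsilon}, &&|\Delta|=1,\\ t^{1/2}(\ln t)^{-C}&\le M(t)\le t^{1/2}(\ln t)^{C}, &&|\Delta|>1,\end{aligned} \tag{6}$$

with any $\epsilon>0$. For $|\Delta|>1$, we also locate the profile. Fix a smooth even function $f$ that equals $1$ on $[0,1]$, decreases on $[1,2]$, and vanishes beyond. Then there is a constant $A$ such that, as $t\to\infty$,

$$\frac1{M(t)}\sum_rf(r/\ell)\,\bar m_r(t)\to\begin{cases}1,&\ell=t^{1/2}(\ln t)^{A},\\0,&\ell=t^{1/2}(\ln t)^{-A}.\end{cases} \tag{7}$$

## III. Weak driving and trial operators

Let $\langle O,O'\rangle$ be the normalized trace of $O^\dagger O'$, and $\|O\|$ the corresponding norm. A dot denotes the closed-system derivative $\dot O=i[H,O]$, which is an antisymmetric map. Let $E$ be the normalized partial trace over cell $0$, and $P=1-E$.

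At $\mu=0$, the dissipator is $-\gamma K$, where $K$ is diagonal in Pauli strings. Each $\sigma^{x}$ or $\sigma^y$ in cell $0$ contributes $1$ to its eigenvalue, and each $\sigma^z$ contributes $2$. Hence $P\le K\le2dP$.

Writing $\rho\propto1+\mu x+O(\mu^2)$, we have $\partial_tx=-i[H,x]-\gamma Kx+2\gamma z_0$. The time average $X$ of $x$, taken as in Eq. (2), therefore obeys

$$X/t+\dot X=\gamma K\eta,\qquad \eta=z_0-PX, \tag{8}$$

and $\bar m_r=\langle z_r,X\rangle$. By the Lieb-Robinson bound [10], $X$ has exponentially decaying tails at fixed $t$, so we may work in the infinite chain. We always take $t\ge1$.

Scalar products of Eq. (8) with $\sum_rz_r$ and with $X$ give

$$M/t=\gamma\langle z_0,K\eta\rangle,\qquad M=\|X\|^2+\gamma t\,\langle\eta,K\eta\rangle. \tag{9}$$

Thus, the single number $M$ controls the entire many-body perturbation:

$$\sum_r\frac{\bar m_r^2}{d}\le\|X\|^2\le M,\qquad \|\eta\|^2\le\frac{M}{\gamma t}. \tag{10}$$

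Together with the first identity in Eq. (9), this also gives $M\le Ct$.

Now take the scalar product of Eq. (8) with a quasilocal trial operator $U$, and insert $X=EX+z_0-\eta$. For $\alpha=0$ or $1$, we obtain

$$\frac{\alpha M-\langle U,X\rangle}t+\langle\dot U,z_0\rangle=-\langle E\dot U,X\rangle+\langle P\dot U,\eta\rangle-\gamma\langle PU-\alpha z_0,K\eta\rangle.$$

With Eq. (10), it follows that

$$\left|\frac{\alpha M-\langle U,X\rangle}t+\langle\dot U,z_0\rangle\right|\le C\sqrt M\left(\|E\dot U\|+\frac{\|P\dot U\|+\|PU-\alpha z_0\|}{\sqrt t}\right). \tag{11}$$

Since $|\langle U,X\rangle|\le\|U\|\sqrt M$, this inequality bounds $M$ by closed-system quantities alone. We use $\alpha=1$ for upper bounds and $\alpha=0$ for lower bounds. Importantly, the part of $\dot U$ that acts on the bath site is suppressed by $t^{-1/2}$.

## IV. Connecting closed and open systems

Let $j=i[h_{-1},z_0]$ be the current into cell $0$ from the left, and $\mathcal J(\tau)$ its integral from $0$ to $\tau$ under the closed dynamics. For a traceless quasilocal $O$ with translates $O_r$, define

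$$\|O\|_k^2=\sum_re^{ikr}\langle O,O_r\rangle.$$

This seminorm is invariant under the closed dynamics, and the average of $\|O\|_k^2$ over $k\in[-\pi,\pi]$ is $\|O\|^2$. The continuity equation gives

$$\|\mathcal J(\tau)\|_k^2=\frac{\|z_0(\tau)-z_0\|_k^2}{2-2\cos k}=\sum_r\frac{1-\cos kr}{1-\cos k}\,C_r(\tau)\le\frac C{k^2}. \tag{12}$$

The average of this function is $V$, and its supremum is $\Lambda^2$.

The seminorm $\|\mathcal J(\tau)\|_k$ is subadditive in $\tau$, so the limit $D_{\rm w}$ exists. Moreover, $\Lambda(\tau)/\tau\to\sqrt{D_{\rm w}}$. Indeed, Eq. (12) and subadditivity give $\limsup\Lambda(\tau)/\tau\le\sup_{|k|\le\delta}\|\mathcal J(\tau_0)\|_k/\tau_0$, and we can let $\delta\to0$ and then $\tau_0\to\infty$.

*Upper bounds.* Put $Z_\ell=\sum_rf(r/\ell)z_r$, and let $U$ be its closed-system average over the times $[0,\tau]$, with $\tau\ge1$. Then

$$\|U\|^2\le C\ell,\qquad \|\dot U\|=\frac{\|Z_\ell(\tau)-Z_\ell\|}{\tau}\le\frac{C\Lambda(\tau)}{\tau\sqrt\ell}.$$

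Both $U-Z_\ell$ and $\dot U$ are built from currents that start at distance at least $\ell-1$ from the bath. If $\ell\ge v\tau$ with a sufficiently large constant $v$, the Lieb-Robinson bound gives $\|PU-z_0\|+\|P\dot U\|\le Ce^{-c\ell}$. Equation (11) then yields

$$M(t)\le C\left[\ell+\frac{t^2\Lambda^2(\tau)}{\ell\,\tau^2}+t\,e^{-c\ell}\right],\qquad\ell\ge v\tau. \tag{13}$$

For the upper bound in Eq. (4), choose $\ell=t\Lambda(\tau)/\tau+\sqrt t$, and let first $t$ and then $\tau$ tend to infinity. For that in Eq. (5), choose $\ell=v\tau=t^{z/(2z-1)}$.

*Lower bounds.* Here we use the open-system solution to decompose the closed-system current. Let $E_+$ trace out all cells $r<0$, and put $X_+=E_+X$. Then

$$\dot X_+-E_+\dot X=i[h_{-1},X_+]-iE_+[h_{-1},X].$$

Insert $X=EX+z_0-\eta$ on the right. The part $EX$ drops out of the first term because $E_+EX$ is supported on $r\ge1$, and out of the second by cyclicity of the trace over cell $-1$. The part $z_0$ gives $j$, since $E_+j=-iE_+[h_{-1},z_{-1}]=0$. With Eq. (8), we arrive at

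$$j=\dot X_++X_+/t-\chi,\qquad\chi=\gamma E_+K\eta+iE_+[h_{-1},\eta]-i[h_{-1},E_+\eta]. \tag{14}$$

The operator $\chi$ is supported on $r\ge-1$, and its partial trace over cells $-1$ and $0$ vanishes. Every Pauli string in $\chi$ thus begins in one of these two cells. Translates by two or more cells are orthogonal, so $\|\chi\|_k^2\le3\|\chi\|^2\le CM/t$. Integration of Eq. (14) under the closed dynamics gives

$$\|\mathcal J(\tau)\|_k\le(2+\tau/t)\,\|X_+\|_k+C\tau\sqrt{M/t}. \tag{15}$$

Appendix A shows that $\|X_+\|_{k=0}\le C\sqrt{tM}$. Dividing by $\tau$ and letting $\tau\to\infty$, we find $D_{\rm w}\le CM/t$. This completes Eq. (4).

For $\tau\le t$, we use Eq. (15) at $|k|\le k_0$ and Eq. (12) at $|k|>k_0$, with $k_0=\min(\pi,\sqrt{t/M}/\tau)$. The average over $k$ gives

$$V(\tau)\le C\left[M(t)+\tau\sqrt{M(t)/t}\,\right]. \tag{16}$$

The choice $\tau=t^{z/(2z-1)}$ completes Eq. (5).

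## V. Diffusion in the easy-axis regime

We now turn to the XXZ chain. A rotation of every second spin by $\pi$ about the $z$ axis, followed by complex conjugation, shows that $m_r$ is even in $\Delta$. We treat $\Delta>1$ here and $0\le\Delta\le1$ in Appendix E. The symbol $\lesssim$ denotes an inequality up to a factor $C(\ln t)^C$, and $\tilde O(x)$ denotes an operator of norm $\lesssim x$.

Our trial operators act on the sites $0,\dots,R$, with $R=\lceil t^{10}\rceil$, and on an auxiliary spin with $n=O(\ln t)$ levels. For them, the dot means

$$\dot U=i[H_R+b,U],\qquad H_R=\sum_{r=0}^{R-1}h_r,$$

where $b$ is a fixed bounded operator on site $R$ and the auxiliary spin. Appendix A shows how to use Eq. (11) for such operators. In Appendices C and D, we construct a family $U_\ell$, $1\le\ell\le t$, with three properties:

- **(a)** $U_\ell=\sum_{r\ge0}f(r/n\ell)\,z_r+\tilde O(1)$, and the operator norm of $U_\ell$ is at most $CR$.
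- **(b)** $U_\ell=z_0+z_1+U_\ell''+\tilde O(\ell^{-1/2})$, where $U_\ell''$ acts trivially on sites $0$ and $1$.
- **(c)** $\dot U_\ell=\tilde O(\ell^{-1/2})$. Up to $O(t^{-4})$, the operator $\dot U_\ell$ flips spin $0$, i.e., it has no matrix elements between states with equal $z_0$.

Thus, $U_\ell$ is a dressed magnetization that leaks only at the bath. The physical idea is the familiar one of a frozen spin pattern, which is displaced by passing magnons [11].

*Upper bound.* By (c), $E\dot U_\ell$ and $\langle\dot U_\ell,z_0\rangle$ are $O(t^{-4})$. Equation (11) with $\alpha=1$ therefore gives

$$\Big|M-\sum_rf(r/n\ell)\,\bar m_r\Big|\lesssim\sqrt{tM/\ell}+t^{-3}. \tag{17}$$

The sum is $\lesssim\sqrt{\ell M}$ by Eq. (10). Choosing $\ell=\sqrt t$, we obtain $M\lesssim\sqrt t$.

*Lower bound.* We multiply $U_\ell$ by the energy current. With $J_x=J_y=1/4$ and $J_z=\Delta/4$, its density is

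$$q_r=i[h_r,h_{r+1}]=2\sum_{a,b,c}\epsilon_{abc}J_aJ_c\,\sigma^a_r\sigma^b_{r+1}\sigma^c_{r+2}.$$

Its total is conserved [12], so $i[H,q_r]=p_r-p_{r+1}$ with a traceless local $p_r$. Let $L$ be the largest power of two not exceeding $\sqrt t$. For $\ell=1,2,4,\dots,L$, define

$$Q_\ell=\sum_{r\ge0}f(r/\ell L)\,q_r,\qquad\dot Q_\ell=\beta+\Pi_\ell. \tag{18}$$

Here, $\Pi_\ell$ is a sum of the $p_r$, weighted with the increments of $f(r/\ell L)$. The boundary term $\beta$ follows by applying $E_+$ to $\sum_r[H,q_r]=0$:

$$\beta=-iE_+[h_{-1},q_{-1}]=\frac\Delta8z_0z_1+\frac{1+\Delta^2}{16}(\sigma_0^x\sigma_1^x+\sigma_0^y\sigma_1^y).$$

In particular, $(z_0+z_1)\beta=\frac\Delta8(z_0+z_1)$. We also need $y=\sigma_0^x\sigma_1^y-\sigma_0^y\sigma_1^x$. It obeys $\dot y=z_0-z_1+i[h_1,y]$, and the last term flips spin $0$.

If the operator norm of $O$ is polynomially bounded in $t$, then

$$\|OQ_\ell\|\lesssim\sqrt{\ell L}\,(\|O\|+t^{-10}),\qquad\|O\Pi_\ell\|\lesssim\frac{\|O\|+t^{-10}}{\sqrt{\ell L}}. \tag{19}$$

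To see this, split $Q_\ell$ or $\Pi_\ell$ into a fixed number of sums whose terms have disjoint supports. In the normalized trace, these terms are independent random variables of mean zero. By Hoeffding's inequality, eigenvalues that exceed the Euclidean norm of the weights by a factor $\ln t$ have total weight at most $2e^{-c\ln^2t}$. This proves Eq. (19).

Our trial operator is

$$B=\frac\Delta8\,y+U_LQ_L-\sum_{\ell=2,4,\dots,L}U_\ell\,(Q_\ell-Q_{\ell/2}). \tag{20}$$

The sum has $O(\ln t)$ terms, and its purpose is to remove the large component $z_0Q_L$ of $U_LQ_L$. Three estimates are needed.

First, (a) and Eq. (19) give $\|B\|\lesssim L^{3/2}$.

Second, $Q_L-q_0$ and $Q_\ell-Q_{\ell/2}$ act trivially on site $0$. In the products with these operators, $P$ thus acts on $U_\ell$ only, and replacing $PU_\ell$ by $z_0$ costs $\tilde O(\sqrt L)$ by (b). The sum then telescopes, and $PB=z_0Q_1+\tilde O(\sqrt L)=\tilde O(\sqrt L)$.

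Third, every term of $\dot B$ is $\tilde O(\sqrt L)$. The terms containing a $\Pi_\ell$ are $\tilde O(L^{-1/2})$, and so is $\dot U_Lq_0$. All other terms containing a $\dot U_\ell$ flip spin $0$, up to $O(t^{-3})$. In the remainder $\frac\Delta8\dot y+U_L\beta$, the contributions proportional to $z_1$ cancel. Therefore,

$$\dot B=\frac\Delta4z_0+U_L''\beta+(\text{terms that flip spin }0)+\tilde O(L^{-1/2}). \tag{21}$$

The second and third terms are annihilated by $E$ and are orthogonal to $z_0$. Equation (11) with $\alpha=0$ now gives

$$\frac\Delta4-o(1)\lesssim\sqrt M\left(\frac{L^{3/2}}t+\frac1{\sqrt L}+\sqrt{\frac Lt}\right)\lesssim\sqrt M\,t^{-1/4}. \tag{22}$$

This completes the last line of Eq. (6). With this lower bound, the first case of Eq. (7) follows from Eq. (17), and the second from Eq. (10).

## VI. Conclusion

We have bounded the magnetization induced by a local Lindblad bath in terms of the closed-system dynamics, at any coupling strength. For translation-invariant chains, the open and closed approaches always agree on whether transport is ballistic. In the easy-axis XXZ chain, they also agree on the diffusive exponent, although the bath destroys integrability.

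Our results concern the first order in $\mu$ and the time average in Eq. (2). They measure broadening by the weight and extent of the profile, rather than by its second moment, and they do not determine diffusion constants. They are thus compatible with the coupling dependence found in Ref. [5]. At the isotropic point, the upper bound has the exponent observed in Ref. [2], but we have not proved a matching lower bound. This problem, and the equality of exponents in generic diffusive chains, remain open.

## Appendix A: Tails and half chains

Let $X^{(r)}$, $r\ge1$, collect the Pauli strings of $X$ that end in cell $r$, and let $X^{(0)}$ be the rest. Put $w_r=\sum_{r'>r}\|X^{(r')}\|^2$.

For $r\ge0$, take the scalar product of Eq. (8) with $\sum_{r'>r}X^{(r')}$. The right side gives a nonpositive number. By antisymmetry, the commutator contributes only through the coupling of $X^{(r)}$ to $X^{(r+1)}$ by $h_r$. Hence

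$$w_{r+1}/t\le w_r/t\le C\|X^{(r)}\|\,\|X^{(r+1)}\|\le C(w_{r-1}-w_{r+1}),$$

and so

$$w_r\le CMe^{-cr/t}. \tag{A1}$$

The translates of $E_+X^{(r)}$ are mutually orthogonal. Thus, $\|X_+\|_{k=0}\le\sum_r\|X^{(r)}\|\le C\sqrt{tM}$, by the Cauchy-Schwarz inequality on blocks of length $t$.

Next, consider the XXZ chain and an operator $U$ on the sites $0,\dots,R$ and an auxiliary spin. Call an operator *remote* if its partial trace over the auxiliary spin and the sites $r\ge R$ vanishes. Commutators with $b$ or $h_R$ are remote. By Eq. (A1), a remote operator of polynomially bounded norm has overlap $O(e^{-t})$ with $X$.

Let $\dot U$ now be any operator that differs from $i[H_R,U]$ by such a term, and let a prime denote the normalized trace over the auxiliary spin. This trace commutes with $P$ and does not increase norms. Up to remote terms,

$$i[H,U']=(\dot U)'+\alpha j+i[h_{-1},PU'-\alpha z_0].$$

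The last term is annihilated by $E$, is orthogonal to $z_0$, and has norm at most $C\|PU-\alpha z_0\|$.

For $\alpha=0$, we use $U'$ as the trial operator. For $\alpha=1$, we add its mirror image and subtract $z_0$, so that the two currents cancel against $i[H,z_0]$. In both cases, Eq. (11) holds up to $O(e^{-t})$, with the half-chain operators $U,\dot U$ on its right side. On its left side, $X$ is paired with the trial operator just described, and $\langle\dot U,z_0\rangle$ acquires a factor $1+\alpha$.

## Appendix B: Dependence on $\gamma$

Let $X_1,\eta_1,M_1$ and $X_2,\eta_2,M_2$ belong to couplings $\gamma_1\le\gamma_2$. Pair Eq. (8) for each solution with the other solution, and add. The commutators cancel, and Eq. (9) gives

$$M_1+M_2=2\langle X_1,X_2\rangle+(\gamma_1+\gamma_2)\,t\,\langle\eta_1,K\eta_2\rangle\le\frac{\gamma_1+\gamma_2}{\sqrt{\gamma_1\gamma_2}}\sqrt{M_1M_2},$$

where the last step is the Cauchy-Schwarz inequality. Equivalently, at all times,

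$$\gamma_1/\gamma_2\le M_1/M_2\le\gamma_2/\gamma_1. \tag{B1}$$

## Appendix C: Dressed magnetization

Write $\Delta=\cosh\theta$ and $\omega=\frac12\sinh\theta$. Let $n=2S+1$ be the smallest odd integer with $\mathcal N=\sinh(n\theta/2)\ge t^{30}$. The auxiliary spin has the levels $a=-S,\dots,S$.

The Lax operator $G_r(u)$ acts on the auxiliary spin and site $r$. For $z_r=\sigma$ and $v=\theta(a+\sigma/2)$,

$$G(u)|a,\sigma\rangle=\frac{\sigma\sinh(v-i\sigma u)}{\mathcal N}\,|a,\sigma\rangle+\sqrt{1-\frac{\sinh^2v}{\mathcal N^2}}\;|a+\sigma,-\sigma\rangle. \tag{C1}$$

It satisfies the Sutherland relation [13]

$$[h_r,G_rG_{r+1}]=i\omega\,\big(G_r\,\partial_uG_{r+1}-(\partial_uG_r)\,G_{r+1}\big). \tag{C2}$$

These are Eqs. (28) and (9) of Ref. [7], up to a reflection of the chain and a scalar factor that drops out of Eq. (C2). The matrix $G=G(0)$ is real and unitary, and so is $T=G_0G_1\cdots G_R$.

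Each nonzero matrix element of $T$ belongs to exactly one path of the auxiliary spin, which passes site $R$ first and site $0$ last. Let $a_r$ be its level after site $r$, let $\sigma_r$ be the incoming spin, and let $s_r$ be the sign of $v$ at this step. Put $\zeta_r=0$ if the spin is flipped and $\zeta_r=\sigma_r$ otherwise, and put $\varepsilon_r=s_r\zeta_r$. Then

$$\sigma_r=\zeta_r+a_r-a_{r+1}. \tag{C3}$$

For a function $F$ of the path, let $T[F]$ be the matrix obtained by multiplying each element of $T$ by the value of $F$. We use the same notation for shorter products. Our trial operator is

$$U_\ell=T^\dagger\,T[F],\qquad F=a_0+\sum_{r=0}^R\zeta_r\,f(\xi_r/\ell),\qquad\xi_r=\sum_{r'<r}\varepsilon_{r'}+\frac{\varepsilon_r}2. \tag{C4}$$

The variable $\xi_r$ measures the distance from the bath along the spin pattern.

The matrix $G[e^{-iu\varepsilon}]$ is unitary for real $u$, as one checks in each block of fixed $v$. Differentiation shows that $G^\dagger G[\varepsilon]$ is Hermitian, and we set $b=\omega G_R^\dagger G_R[\varepsilon]$. A Fourier expansion of $f$ writes each $T[\zeta_rf(\xi_r/\ell)]$ as an integral over products of contractions. This proves the operator-norm bound in (a).

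*Commutator with $H_R$.* By Eq. (C1), $G(u)$ and its derivative agree with $G[e^{-iu\varepsilon}]$ and its derivative up to $O(1/\mathcal N)$, uniformly in real $u$. Taking Fourier coefficients of Eq. (C2) in $u$, we obtain, for any function $\varphi$ of $\varepsilon_r+\varepsilon_{r+1}$,

$$\big[h_r,(G_rG_{r+1})[\varphi]\big]=\omega\,(G_rG_{r+1})[(\varepsilon_{r+1}-\varepsilon_r)\varphi]+O(\max|\varphi|/\mathcal N). \tag{C5}$$

This holds separately for each pair of levels $a_r,a_{r+2}$, since $h_r$ does not act on the auxiliary spin.

Fix these two levels and all steps other than $r$ and $r+1$. There are two cases.

1. If $|a_{r+2}|\ge2$, then $s_r=s_{r+1}=\mathrm{sgn}\,a_{r+2}$. Define $g$ on the integers by $g(x+1)-g(x)=f((x+\frac12)/\ell)$, and let $x=\sum_{r'<r}\varepsilon_{r'}$. The two steps contribute $s_r[g(x+\varepsilon_r+\varepsilon_{r+1})-g(x)]$ to $F$. All other terms of $F$ also depend on them only through $\varepsilon_r+\varepsilon_{r+1}$, so Eq. (C5) applies.
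2. If $|a_{r+2}|\le1$, a step without a flip has amplitude $O(1/\mathcal N)$. We may then replace $F$ by its value for $\varepsilon_r=\varepsilon_{r+1}=0$, at the cost of an error as in Eq. (C5).

Different choices of the fixed data belong to different matrix elements, and their squared amplitudes are summed by unitarity. Since $|F|\le CR$, each bond produces an error of norm $O(R/\mathcal N)$. Summation over bonds gives

$$[H_R,T[F]]=\omega\,T[(\varepsilon_R-\varepsilon_0)F]+O(R^2/\mathcal N). \tag{C6}$$

For $F=1$, the same relation holds with an error $O(R/\mathcal N)$ in operator norm.

We have $\omega T[\varepsilon_R]=Tb$. Likewise, $\omega T[\varepsilon_RF]=T[F]\,b$, apart from the term $r=R$ of $F$, whose contribution is $\tilde O(R^{-1/2})$ by Eq. (D2) below. Consequently,

$$\dot U_\ell=i\omega\left(T[\varepsilon_0]^\dagger\,T[F]-T^\dagger\,T[\varepsilon_0F]\right)+O(t^{-4}). \tag{C7}$$

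A matrix element of the bracket is a sum over pairs of paths with a common final state, weighted with the difference of their values of $\varepsilon_0$. If the two incoming spins at site $0$ agree, the two last steps are identical, and this difference vanishes. Hence the bracket flips spin $0$.

*Dependence on the first sites.* Let $F_1$ be defined as in Eq. (C4), but for the sites $1,\dots,R$. By Eq. (C3), $F=\sigma_0+F_1+\delta$, where

$$\delta=\sum_{r\ge1}s_r\varepsilon_r\big[f(\xi_r/\ell)-f((\xi_r-\varepsilon_0)/\ell)\big]. \tag{C8}$$

Appendix D shows that $\|T[\delta]\|\lesssim\ell^{-1/2}$. Now $T^\dagger T[\sigma_0]=z_0$, while $T^\dagger T[F_1]$ is the operator (C4) for the shortened chain. Repeating this step once proves (b).

Finally, $\sigma_0$ and $F_1$ do not contribute to the bracket in Eq. (C7), because $G^\dagger G[\varepsilon]$ is Hermitian. Only $\delta$ remains, which proves (c).

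## Appendix D: Path averages

The squared elements of $T$, divided by $n2^{R+1}$, define a probability distribution on paths, and $\|T[F]\|^2=\mathbb E\,|F|^2$. In this distribution, the level performs a stationary walk with uniform marginals. Its hopping probabilities between neighboring levels are symmetric and at least $(1-e^{-2\theta})/2$. The mean time to reach $a=0$ is thus at most $Cn^2$, and the probability of avoiding $0$ for $m$ steps is at most $Ce^{-cm/n^2}$.

In $\mathbb E\,\varepsilon_r$, the two spin values cancel for each interior value of $v$. The two extreme values remain and give $\mathbb E\,\varepsilon_r=1/n$. Let $\phi(a)$ be the expected sum of $\varepsilon-1/n$ until the walk from $a$ reaches $0$. Then $|\phi|\le Cn^2$, and the variables $\varepsilon_r-1/n+\phi(a_r)-\phi(a_{r+1})$ are martingale differences. Therefore,

$$\mathbb E\,(\xi_r-r/n)^2\lesssim r+1. \tag{D1}$$

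Chebyshev's inequality gives

$$\mathrm{Prob}(|\xi_r|\le3\ell)\lesssim1/r\qquad\text{for }r\ge8n\ell. \tag{D2}$$

Next, let $c_r$ be uniformly bounded coefficients that depend only on the sequence $(\varepsilon_0,\dots,\varepsilon_R)$. If the path visits $0$ between steps $r$ and $r'$, reverse all levels and spins after the first such visit. This preserves the probability and every $\varepsilon$, but changes the sign of $s_rs_{r'}$. Such paths thus cancel in $\mathbb E\,[s_rs_{r'}c_rc_{r'}]$.

For $|r-r'|>n^4$, the remaining paths have probability at most $Ce^{-cn^2}$, which is smaller than any power of $1/t$. For the other pairs, we use $2|c_rc_{r'}|\le c_r^2+c_{r'}^2$. Hence

$$\mathbb E\Big(\sum_rs_rc_r\Big)^2\lesssim\sum_r\mathbb E\,c_r^2+t^{-10}. \tag{D3}$$

In Eq. (C8), we have $|c_r|\le C/\ell$, and $c_r=0$ unless $|\xi_r|\le3\ell$. Equations (D2) and (D3) give $\mathbb E\,\delta^2\lesssim1/\ell$, as claimed.

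For (a), put $f_r=f(r/n\ell)$ and note that $\sum_rf_rz_r=T^\dagger T[\sum_rf_r\sigma_r]$. Equation (C3) and summation by parts give

$$F-\sum_rf_r\sigma_r=\sum_rs_r\varepsilon_r\,[f(\xi_r/\ell)-f_r]+O(n).$$

Here, $\mathbb E\,c_r^2\lesssim(r+1)/\ell^2$ for $r<8n\ell$ by Eq. (D1), and $\mathbb E\,c_r^2\lesssim1/r$ otherwise by Eq. (D2). The sum over $r\le R$ is $\lesssim1$, so Eq. (D3) proves (a).

## Appendix E: Other anisotropies

For $|\Delta|<1$, Prosen's quasilocal charges [14] give $D_{\rm w}>0$. A bound valid in the entire regime is Eq. (21) of Ref. [7]. The first line of Eq. (6) thus follows from Eq. (4).

For $\Delta=1$, we use an auxiliary spin $\mathbf S$ with $n=2S+1$ levels and the unitary Lax operator

$$G_r(u)=\frac{\frac12-iu+\mathbf S\cdot\boldsymbol\sigma_r}{\mathcal N},\qquad\mathcal N^2=\frac{n^2}4+u^2.$$

It satisfies Eq. (C2) with $\omega=1/2$. Summation over bonds gives

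$$\Big(H_R+\tfrac i2(\partial_uG_0)G_0^\dagger\Big)T=T(H_R+b),\qquad b=\tfrac i2G_R^\dagger\partial_uG_R. \tag{E1}$$

*Lower bound.* Take $B=T^\dagger S^zT$ and write $T_r=G_r\cdots G_R$. Equation (E1) gives

$$\dot B=\tfrac12\,T_1^\dagger\,\partial_u(G_0^\dagger S^zG_0)\,T_1.$$

Conservation of magnetization and the identity $\sum_aS^aS^zS^a=(S^2+S-1)S^z$ yield

$$G_0^\dagger S^zG_0=S^z+\tfrac12(z_0-G_0^\dagger z_0G_0),\qquad E(G_0^\dagger S^zG_0)=(1-\mathcal N^{-2})S^z,$$

as well as $\langle z_0,G_0^\dagger S^zG_0\rangle=(n^2-1)/(6\mathcal N^2)$. At $u=n\ge2$, we therefore have

$$|\langle\dot B,z_0\rangle|\ge c/n,\qquad\|E\dot B\|\le C/n^2,\qquad\|B\|\le n,\qquad\|PB\|+\|P\dot B\|\le C.$$

Equation (11) with $\alpha=0$ and $n=\lceil t^{1/4}\rceil$ gives $M\ge c\sqrt t$.

*Upper bound.* Let $\Phi_S(O)$ be the normalized auxiliary trace of $T^\dagger OT$ at $u=0$. We use the following result of Ref. [7], see Eq. (13) and the End Matter there, stated for the reflected chain. For $0<\kappa<1/4$ and large $m$, there is an average $\bar\Phi$ of compositions of maps $\Phi_S$, each with $\sum S\le m$, such that

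$$\Big\|\sum_rc_r\bar\Phi(j_r)\Big\|\le C_\kappa\,m^{\kappa-1}\Big(\sum_r|c_r|^2\Big)^{1/2} \tag{E2}$$

for finitely supported $c_r$, in the limit $R\to\infty$.

The partial trace over site $R$ intertwines $\Phi_S$ with the same map for $R-1$. Hence Eq. (E2) also holds at finite $R$, and $\Phi_S$ preserves remote operators.

Take $W=\sum_{r=0}^R[1-f(r/m^2)]z_r$ and $U=\sum_{r=0}^Rz_r-\bar\Phi(W)$. The maps $\Phi_S$ do not extend supports to the left, so $PU=z_0$. By Eq. (E1), we may use $\dot U=-\bar\Phi(i[H_R,W])$ in Appendix A. Then $P\dot U=0$, and Eq. (E2) gives $\|\dot U\|\le C_\kappa m^{\kappa-2}$.

The operator $W$ is a convex combination of the steps $W_r=\sum_{r'=r}^Rz_{r'}$, which obey $T^\dagger W_rT=W_r+2S^z-2T_r^\dagger S^zT_r$. Thus, $\|\Phi_S(W)-W\|\le2S$. Since the maps are contractions, $\|\bar\Phi(W)-W\|\le2m$, and so $\|U\|\le Cm$. Equation (11) with $\alpha=1$ now gives

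$$M\le C_\kappa\,(m^2+t^2m^{2\kappa-4}).$$

The choice $m=t^{1/3}$ completes the second line of Eq. (6).
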